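\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Classification of polynomial Saito structures]{Almost duality and the classification of polynomial Saito structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dubrovin conjectured, and Hertling proved, that the generically semisimple polynomial Frobenius structures with positive degrees come from finite Coxeter groups. We prove a counterpart without metric. We classify the generically semisimple polynomial Saito structures with positive degrees whose almost dual connection has the same exponent along all components of the discriminant. The irreducible ones are the natural structures of the duality groups generated by reflections of order two, and exactly $24$ others, of dimensions $3$ to $7$. Each is determined by its degrees.
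\end{abstract}
\maketitle

\section{Introduction}

K.~Saito found a flat structure on the orbit space of every finite Coxeter group \cite{Sai}. In Dubrovin's language it is a Frobenius structure with a polynomial potential. Dubrovin \cite{Du} conjectured that these exhaust the generically semisimple polynomial Frobenius structures with positive degrees, and Hertling proved this \cite[Theorem 5.25]{He}.

Forgetting the metric leads to Sabbah's Saito structures \cite{Sab}, also called flat F-manifolds with Euler field. Kato, Mano and Sekiguchi constructed a polynomial Saito structure for every duality group, that is, for every irreducible well-generated complex reflection group \cite{KMS1}; see also \cite{AL1}. Konishi, Minabe and Shiraishi characterized this \emph{natural} structure by almost duality \cite{KMSh}. Konishi and Minabe determined the Shephard groups for which it admits a metric \cite{KM}. For groups with two orbits of mirrors, Arsie and Lorenzoni recently showed that it deforms in a one-parameter family \cite{AL2}.

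These results start from a group. The converse problem, to classify polynomial Saito structures, was raised in \cite[\S6]{KMS1}. Three-dimensional examples coming from the Painlev\'e VI equation \cite{KMS1,KMS2} show that finite groups cannot give the whole answer.

We solve this problem in all dimensions for \emph{balanced} structures, those whose almost dual connection has the same exponent along every component of the discriminant. The condition holds automatically if the discriminant is irreducible or if there is a compatible metric. The answer is Table~\ref{list} (Theorem~\ref{main}). It consists of the duality groups generated by reflections of order two and $24$ exceptional structures. We do not classify unbalanced structures, which occur in continuous families.

\begin{table}[ht]
\small
\begin{tabular}{lll}
\hline
$A_n$: $[n+1,n,\dots,2]$ & $B_n$: $[n,\dots,2,1]$ & $G(m,m,n)$: $[(n-1)m,\dots,2m,m,\,n]$\\
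$H_3$: $[5,3,1]$ & $G_{24}$: $[7,3,2]$ & $G_{27}$: $[5,2,1]$\\
$F_4$: $[6,4,3,1]$ & $G_{29}$: $[5,3,2,1]$ & $H_4$: $[15,10,6,1]$\\
$G_{33}$: $[9,6,5,3,2]$ & $G_{34}$: $[7,5,4,3,2,1]$ & $E_6$: $[12,9,8,6,5,2]$\\
$E_7$: $[9,7,6,5,4,3,1]$ & $E_8$: $[15,12,10,9,7,6,4,1]$ & \\
\hline
\end{tabular}

\medskip
\begin{tabular}{c|l|l}
\hline
$n$ & mean weight $=1/2$ & mean weight $<1/2$\\ \hline
3 & $[4,1,1]$, $[6,2,1]$, $[8,3,1]$ & $[10,1,1]$, $[10,2,1]$, $[15,5,1]$, $[42,14,1]$\\
4 & $[3,1,1,1]$, $[4,2,1,1]$, & $[6,2,1,1]$, $[12,6,1,1]$, $[15,5,1,1]$\\
  & $[6,3,2,1]$, $[7,4,2,1]$ & \\
5 & $[8,5,4,2,1]$, $[12,8,5,4,1]$ & $[6,1,1,1,1]$, $[8,4,1,1,1]$,\\
  & & $[12,6,3,3,1]$, $[15,9,6,3,2]$\\
6 & $[6,4,3,3,1,1]$ & $[9,6,4,3,1,1]$, $[24,16,12,9,4,1]$\\
7 & $[12,9,7,6,4,3,1]$ & \\ \hline
\end{tabular}
\medskip
\caption{The natural structures (above) and the exceptional ones (below). The degrees $[d_1,\dots,d_n]$ stand for the weights $d_\alpha/d_1$. The family $G(m,m,n)$ includes $D_n$ and $I_2(m)$.}
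\label{list}
\end{table}

The proof has two main steps. We first show that the almost dual connection is unitary for suitable values of its parameter. This replaces a Saito structure by a tuple of unitary reflections, and the class of tuples that occur is closed under passing to subtuples. We then study a point with cyclic symmetry. There the monodromy splits into hypergeometric pieces, and the structure is reconstructed from two smaller ones.

Several ideas come from earlier work. The link between isomonodromy and tuples of reflections is developed in \cite{DM,Bo,KMS1}, and the covering defined by a Hurwitz orbit is the Lyashko--Looijenga covering of \cite{He,Be}. Hodge theory was used to produce unitary local systems from finite braid orbits in \cite{LLL}. Our recursion in rank three is that of \cite{DM,LT}, and the triples it yields are known from \cite{LT} and from complex hyperbolic triangle groups \cite{DPP}. The use of a symmetric point follows Springer \cite{Sp} and Cecotti--Vafa \cite{CV}.

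Here is the plan. In \S\ref{saito} we recall Saito structures and their almost duals. In \S\ref{tuples} we attach a Saito structure to a tuple of reflections. The results are stated in \S\ref{results}, and the later sections prove them. Collisions of singular points are studied in \S\ref{collisions} and unitarity in \S\ref{unitarity}. Completeness of Table~\ref{list} is proved in \S\S\ref{small}--\ref{induction}, and the exceptional structures are constructed in \S\ref{existence}.

\section{Polynomial Saito structures and almost duality}\label{saito}

Let $M=\C^n$ have coordinates $t^1,\dots,t^n$ of positive rational weights $w_\alpha$, with $w_1=1$. Put $e=\partial_1$, $E=\sum w_\alpha t^\alpha\partial_\alpha$ and $W=\mathrm{diag}(w_\alpha)$. Let $\bar w$ be the mean weight.

\begin{definition}
A \emph{polynomial Saito structure} is an associative multiplication $\partial_\alpha\ast\partial_\beta=\sum_\gamma(\partial_\alpha\partial_\beta g^\gamma)\partial_\gamma$ with unit $e$, where $g^\gamma$ is a polynomial of weight $1+w_\gamma$. We always assume that $\ast$ is semisimple at a generic point. The structure is \emph{irreducible} if it is not a product.
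\end{definition}

Let $C_\alpha$ and $U$ be the matrices of $\partial_\alpha\ast$ and $E\ast$. The \emph{discriminant} is $D=\{\det U=0\}$. At a generic point the eigenvalues $u_i$ of $U$ are local coordinates, and the $\partial/\partial u_i$ are the primitive idempotents \cite{He,KMS1}. The eigenvalues $\partial_\alpha u_i$ of $C_\alpha$ are integral over $\C[t]$ and have weight $1-w_\alpha$. So we may assume $1=w_1\ge\dots\ge w_n$.

For each $r\in\C$ the almost dual connection on $M\setminus D$ is flat \cite{KMSh}, \cite[\S2]{KM}. Its horizontal $1$-forms $\omega=(\omega_1,\dots,\omega_n)$ satisfy $\partial_\alpha\omega=\omega(r-W)U^{-1}C_\alpha$. On the line $t-\lambda e$ this becomes
\begin{equation}\label{okubo}
\omega'=\omega\,(r-W)(\lambda-U)^{-1},\qquad {}'=d/d\lambda .
\end{equation}
The nontrivial exponent at $u_i$ is $r-W_{ii}$, where the $W_{ii}$ are the diagonal entries of $W$ in the basis of idempotents. By flatness they are constants.

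\begin{definition}
The structure is \emph{balanced} if all $W_{ii}$ are equal, and hence equal to $\bar w$.
\end{definition}

This holds if $D$ is irreducible. It holds for Frobenius structures, where $W-\bar w$ is skew. It also holds for the natural structure of a duality group generated by reflections of order two: the trivial connection on the reflection representation is then an almost dual with all these exponents equal to $-1/2$.

\section{The Saito structure of a tuple of reflections}\label{tuples}

\subsection{Tuples}
Fix a real number $\theta$. A \emph{tuple} of rank $n$ is a sequence $(s_1,\dots,s_n)$ of unitary reflections of a Hermitian space $V$ whose roots $v_1,\dots,v_n$ form a basis. Write the nontrivial eigenvalue of $s_i$ as $e^{2\pi i(\theta-\varepsilon_i)}$ with $0<\theta-\varepsilon_i<1$. The tuple is \emph{balanced} if all $\varepsilon_i=0$. It is \emph{connected} if its roots do not split into two orthogonal sets.

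The product $c=s_n\cdots s_1$ has no fixed vector. Write its eigenvalues as $e^{2\pi i(\theta-\mu_\alpha)}$ with $0<\theta-\mu_\alpha<1$ and $\mu_1\ge\dots\ge\mu_n$. Deforming the roots to an orthogonal basis shows that $\sum\mu_\alpha=\sum\varepsilon_i$. We call the $\mu_\alpha$ the \emph{spectrum} and the $w_\alpha=1+\mu_\alpha-\mu_1$ the \emph{weights}. Eigenvectors belonging to $\mu_1$ are \emph{top eigenvectors}.

The braid group acts by the Hurwitz moves $(s_i,s_{i+1})\mapsto(s_{i+1},s_{i+1}s_is_{i+1}^{-1})$. A tuple is \emph{finite} if its orbit is finite; we do not divide by conjugation. A \emph{subtuple} $A$ is a subsequence of a member of the orbit, acting on the span $V_A$ of its roots. It can be made consecutive by Hurwitz moves. We write $c_A$ for its product and $\mu_A$ for its largest spectral number. The \emph{label} of a subtuple of rank two is its period under the Hurwitz move.

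Put $\eta=-ie^{\pi i\theta}$ and define the \emph{Stokes form} $\chi(v,v')=\eta\ip{(1-c)^{-1}v}{v'}$. Then
\[
\ip{v}{v'}=\bar\eta\,\chi(v,v')+\eta\,\overline{\chi(v',v)} .
\]
Normalize the roots by $\|v_i\|^2=2\sin\pi(\theta-\varepsilon_i)$. Expanding $(1-c)v$ in the roots shows that $\chi_{ij}=\chi(v_i,v_j)$ is upper triangular, with $\chi_{ii}=e^{\pi i\varepsilon_i}$ and $\chi_{ij}=\eta\ip{v_i}{v_j}$ for $i<j$. A Hurwitz move replaces $(v_i,v_{i+1})$ by $(v_{i+1},\,v_i-\chi_{i,i+1}\chi_{i+1,i+1}^{-1}v_{i+1})$, a formula free of $\theta$.

Normalize an orthogonal eigenbasis of $c$ in the same way, so that $\chi(z_\alpha,z_\alpha)=e^{\pi i\mu_\alpha}$. Then
\begin{equation}\label{gram}
\det\big(\ip{v_i}{v_j}\big)=\prod_\alpha2\sin\pi(\theta-\mu_\alpha).
\end{equation}
We may keep $\chi$ and let $\theta$ vary in $(\mu_1,1+\mu_n)$, since $\ip{\ }{\ }$ stays positive there. In particular, the spectrum of a subtuple lies in $[\mu_n,\mu_1]$.

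The \emph{coupling} of two normalized vectors is $\kappa(v,v')=|\ip{v}{v'}|^2$. In rank two, \eqref{gram} gives
\begin{equation}\label{ranktwo}
\kappa(v_1,v_2)=2\cos\pi(\varepsilon_1-\varepsilon_2)+2\cos\pi w_2 .
\end{equation}
For a root $v=\sum a_\alpha z_\alpha$ of a balanced tuple put $f_\alpha(v)=|a_\alpha|^2$ and $f=f_1$. Since $\chi(v,v)=1$,
\begin{equation}\label{fsum}
\sum_\alpha f_\alpha(v)\,e^{\pi i\mu_\alpha}=1 .
\end{equation}

\subsection{Flat coordinates}
The Hurwitz orbit defines a connected covering $X$ of the space of $n$-point subsets of $\C$. A point of $X$ gives a unitary local system on $\C\setminus\{u_1,\dots,u_n\}$, identified near $\infty$ with the one defined by $c$.

Let $\mathcal E$ be the bundle on $\mathbb P^1$ of holomorphic sections that are bounded at the $u_i$ and tend to $0$ at $\infty$. Its degree is $-\sum(\theta-\varepsilon_i)-\sum(1-\theta+\mu_\alpha)=-n$. By the maximum principle it has no global sections, so $\mathcal E\cong\mathcal O(-1)^n$. Hence $\mathcal E|_\C$ has a unique basis $P_1,\dots,P_n$ whose components in an orthonormal eigenbasis of $c$ are
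\[
P_\beta^\alpha=\lambda^{\theta-\mu_\alpha}\Big(\delta^\alpha_\beta+\sum_{j\ge1}c^\alpha_{\beta j}\lambda^{-j}\Big).
\]
The $c^\alpha_{\beta j}$ are holomorphic on $X$. The mean of $\|P_\beta\|^2$ over $|\lambda|=R$ increases with $R$. As in Gronwall's area theorem, this gives
\begin{equation}\label{area}
\sum_{\alpha,\ j\ge1}(j-\theta+\mu_\alpha)\,|c^\alpha_{\beta j}|^2R^{2(\mu_\beta-\mu_\alpha-j)}\le\theta-\mu_\beta\qquad(R>\max|u_i|).
\end{equation}
Put
\[
r=\theta-\mu_1,\qquad p=-P_1/r,\qquad t^\alpha=-c^\alpha_{11}/r,\qquad \omega_\beta=P_\beta'/(\theta-\mu_\beta).
\]
The function $t^\alpha$ has weight $w_\alpha$ under scaling of the $u_i$. Let $\psi_{i\beta}$ be the coefficient of $(\lambda-u_i)^{\theta-\varepsilon_i}v_i$ in $P_\beta$. Write $dt=dt^1\wedge\dots\wedge dt^n$, and similarly $du$.

\begin{lemma}\label{flat}
Locally $dt=a\prod_i\psi_{i1}\,du$ with a constant $a\ne0$. For a connected tuple no $\psi_{i1}$ vanishes identically. Where $dt\neq0$, the $t^\alpha$ are flat coordinates of a Saito structure with canonical coordinates $u_i$ and with $g^\alpha$ a constant multiple of $c^\alpha_{12}$. Moreover $P=\omega(\lambda-U)$, and \eqref{okubo} holds.
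\end{lemma}

\begin{proof}
Let $\mathcal W$ be the space of sections that tend to $0$ at $\infty$ and are $O(|\lambda-u_i|^{\theta-\varepsilon_i-1})$ at each $u_i$. Such a section is determined by its $n$ leading coefficients at the $u_i$. So the $\omega_\beta$ form a basis, and a section is also determined by its leading coefficients at $\infty$. There is a second basis $\phi_i$, where $\phi_i$ has leading term $(\lambda-u_i)^{\theta-\varepsilon_i-1}v_i$ at $u_i$ and is bounded at the other points.

The derivative $\partial p/\partial u_i$ lies in $\mathcal W$ and is a constant multiple of $\psi_{i1}\phi_i$. Comparison at $\infty$ gives $dp=\sum\omega_\alpha dt^\alpha$. For $j\ne i$, $\partial\phi_i/\partial u_j$ is a multiple of $\phi_j$, while $\sum_j\partial\phi_i/\partial u_j=-\phi_i'$ has no leading term at $\infty$. So the determinant relating the two bases is locally constant. This proves the formula for $dt$.

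If $\psi_{i1}\equiv0$, then $p$ is independent of $u_i$. Its values then span a nonzero invariant subspace orthogonal to $v_i$, and the tuple is disconnected.

Define $\ast$ by taking the $\partial/\partial u_i$ as idempotents, with structure constants $C^\gamma_{\alpha\beta}$. Translation and scaling show that the unit is $\partial_1$ and that $E=\sum u_i\partial/\partial u_i$. In $\partial_\alpha\partial_\beta p+\sum C^\gamma_{\alpha\beta}\omega'_\gamma$ the most singular terms cancel. This section lies in $\mathcal W$ and has no leading term at $\infty$, so it vanishes. Its expansion gives the potential. Finally, $\omega(\lambda-U)$ is bounded at the $u_i$ and has the leading terms of $P$. It therefore equals $P$, and differentiation gives \eqref{okubo}.
\end{proof}

For a finite tuple let $\bar X$ be the normalization of $\mathrm{Sym}^n\C$ in $X$. It is an affine cone with positive weights. By \eqref{area}, all $c^\alpha_{\beta j}$ are regular on $\bar X$.

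\begin{definition}
A finite connected tuple is \emph{polynomial} if $t\colon\bar X\to\C^n$ is an isomorphism.
\end{definition}

By Lemma~\ref{flat}, such a tuple defines a polynomial Saito structure on $M=\bar X$. The structure is balanced if the tuple is.

\section{The classification}\label{results}

\begin{theorem}\label{criterion}
\begin{enumerate}
\item For a finite connected tuple, let $\delta$ be the average of $1-2/m$ over the Hurwitz orbit, where $m$ is the label of $(s_1,s_2)$. Then
\begin{equation}\label{ineq}
\sum_\alpha(1-w_\alpha)\le\binom n2\delta ,
\end{equation}
with equality if and only if the tuple is polynomial.
\item Every connected subtuple of a polynomial tuple is polynomial.
\end{enumerate}
\end{theorem}

In particular, polynomiality depends only on the Stokes form and not on $\theta$.

\begin{theorem}\label{unitary}
Let $M$ be an irreducible balanced polynomial Saito structure, and let $r\in(0,w_n)$ be rational with sufficiently large denominator. Then the monodromy of \eqref{okubo} is unitary. It is a balanced polynomial tuple whose Saito structure is $M$.
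\end{theorem}

\begin{theorem}\label{main}
An irreducible balanced polynomial Saito structure is determined up to isomorphism by its weights. The weights that occur are exactly those of Table~\ref{list}.
\end{theorem}

\begin{corollary}
Apart from structures in the lower part of Table~\ref{list}, every polynomial Saito structure with irreducible discriminant is the natural structure of a duality group. There is no exception in dimension $n\ge8$.
\end{corollary}

The only entries of Table~\ref{list} with $w_\alpha+w_{n+1-\alpha}$ constant are the Coxeter groups, in agreement with Hertling's theorem.

\section{Collisions and the proof of Theorem \ref{criterion}}\label{collisions}

\subsection{Proof of Theorem \ref{criterion} (1)}
Let $N$ be the size of the orbit. The function $J^2=(dt/du)^2$ has weight $-2\sum(1-w_\alpha)$. Let $\Delta=\prod_{i<j}(u_i-u_j)^2$. The branches of $\bar X$ over a generic zero of $\Delta$ correspond to the cycles of the first Hurwitz move. On a branch of length $m$, $u_1-u_2$ has order $m/2$, so $\mathrm{ord}\,J^2=2\,\mathrm{ord}\,dt-(m-2)$.

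The norm of $J^2$ is therefore $F\Delta^{-N\delta}$, where $F$ is a polynomial whose divisor is the image of twice the divisor of $dt$. Comparing weights gives \eqref{ineq}. Equality holds exactly when $t$ is \'etale in codimension one. A morphism from a normal variety to a smooth one that is \'etale in codimension one is \'etale \cite[Tag 0EA4]{St}. A homogeneous map of cones that is \'etale at the vertex is an isomorphism. \qed

\subsection{Clusters}
For a polynomial tuple, $\psi_{i\beta}/\psi_{i1}$ is a constant multiple of $\partial_\beta u_i$, because $\omega_\beta=\partial_\beta p$. It follows that $w_2<1$. Otherwise $\psi_{12}/\psi_{11}$ would be constant, and another choice of top eigenvector would have $\psi_{11}\equiv0$. In particular the Saito structure is irreducible.

Now take any tuple, and let $x$ be a limit of points of $X$ at which some $u_i$ collide. The reflections meeting at one point form a subtuple, which we call a \emph{cluster}. Let $A$ run over the connected components of all clusters, and assume that each is finite. Then $\prod\bar X_A$ completes $X$ near $x$. By \eqref{area} and the maximum principle, $P$ extends to this completion. Its value at $x$ is again characterized by boundedness and by its leading terms.

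Near the collision point $u$ of $A$, the $V_A$-component of $p$ is $\sum h_\beta P^A_\beta$. By Cauchy's formula the $h_\beta$ are holomorphic near $(x,u)$. We call $h_1(x,u)$ the \emph{top coefficient} of $p$ at $A$. For $i\in A$,
\begin{equation}\label{psi}
\psi_{i1}=-r\sum_\beta h_\beta(u_i)\,\psi^A_{i\beta},
\end{equation}
and $\psi^A_{i1}$ has the smallest weight among the $\psi^A_{i\beta}$.

\begin{proof}[Proof of Theorem \ref{criterion} (2)]
Let only the points of $A$ collide. Since $\bar X$ is smooth, $\bar X_A$ is an affine space. Let $\nu$ be the weight of its volume form. The form $dt$ has no zero. Approaching the vertex along a generic $\C^*$-orbit, we find from \eqref{psi} and Lemma~\ref{flat} that $\nu\ge\sum w^A_\alpha$. But $dt_A$ is a nonzero regular form of weight $\sum w^A_\alpha$. So it has no zero, and $t_A$ is an isomorphism.
\end{proof}

\begin{lemma}\label{etale}
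If all components $A$ at $x$ are polynomial, then $t$ is \'etale at $x$ if and only if all top coefficients are nonzero.
\end{lemma}

\begin{proof}
For $\beta\ne1$ the ratio $\psi^A_{i\beta}/\psi^A_{i1}$ tends to $0$ at the vertex. By \eqref{psi}, the value of $dt/\bigwedge dt_A$ at $x$ is a nonzero multiple of a product of powers of the top coefficients.
\end{proof}

\begin{lemma}\label{split}
For a balanced polynomial tuple and $x\in M$, the following hold.
\begin{enumerate}
\item $U(x)$ is semisimple. The spectrum of the cluster at $u$ consists of the eigenvalues of the diagonal block of $W-\bar w$ on the $u$-eigenspace.
\item The pair $(U(x),W)$ is completely reducible, and its summands correspond to those of the local system at $x$.
\item Every root $v$ has $f(v)\ne0$.
\item For each degree $d$, every multiple of $d_1$ is congruent modulo $d$ to a degree.
\end{enumerate}
\end{lemma}

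\begin{proof}
At $x$ the matrix $P$ is bounded near the clusters and has determinant $\prod(\lambda-u_i)^\theta$. So it is a basis of the logarithmic extension with exponents in $[0,1)$. It satisfies $P'=P(\lambda-U)^{-1}(1+r-W)$, and (1) follows.

A subspace stable under $U$ and $W$ gives a local subsystem, and hence a flat orthogonal projector. In the basis $P$ any flat endomorphism is holomorphic on $\mathbb P^1$, since there are no resonances. It is thus a constant matrix commuting with $U$ and $W$. This gives (2).

Suppose $v_n$ is orthogonal to the top eigenvector $z$. Let the other points collide at $0$. Then $p$ is a multiple of $\lambda^rz$, contrary to Lemma~\ref{etale}. This proves (3).

At a nonzero point on a coordinate axis of degree $d$, the $u_i$ are not all zero and are stable under multiplication by $e^{2\pi id_1/d}$. Hence $U^je\ne0$ for all $j$. This vector involves only degrees congruent to $(1-j)d_1$, which proves (4).
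\end{proof}

\section{Proof of Theorem \ref{unitary}}\label{unitarity}

Put $\theta=1+r-\bar w\in(0,1)$ and $q=e^{2\pi i\theta}$. On a generic line, \eqref{okubo} has local monodromies $s_i$ that are reflections with eigenvalue $q$. Their roots are independent, because $c$ has no fixed vector. The matrix $P=\omega(\lambda-U)$ shows that $\mathcal E\cong\mathcal O(-1)^n$.

\emph{Step 1: irreducibility.}
The polynomial $\det U$ is monic in $t^1$. So the meridians on the line generate $\pi_1(M\setminus D)$, and base points at $\lambda=\infty$ can be chosen continuously for all lines. The map $t\mapsto\{u_i\}$ is generically finite. Hence the meridians have finite Hurwitz orbit in $\pi_1(M\setminus D)$. Applying full twists, we obtain $N$ such that, for every subtuple $A$, $c_A^N$ commutes with the members of $A$. Choose $r$ with $q^{2N}\ne1$.

Let $A$ be a noncommuting pair. If $V_A$ were reducible, $c_A$ would have on it a Jordan block or the eigenvalues $1,q^2$. In neither case could $c_A^N$ commute with both reflections. So $V_A$ is irreducible, it has a complement fixed by $A$, and $c_A$ has finite order.

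It follows that $V$ is the direct sum of irreducible pieces, one for each component of the noncommutation graph. As in Lemma~\ref{split}, their projectors commute with $U$ and $W$, hence with all $C_\alpha$. So they are constant and split $M$ into a product. Thus $V$ is irreducible.

\emph{Step 2: rigidity.}
Deform the representation, keeping the meridians reflections with eigenvalue $q$. On each irreducible constituent for $A$, the element $c_A^N$ is a scalar whose determinant is a power of $q$. So the eigenvalues of $c_A$ stay constant.

The numbers $\det(1-c_A|_{V_A})$ are the principal minors of the matrix $(a_{ij})$ defined by $s_iv_j=v_j-a_{ij}v_i$. The cyclic products of the $a_{ij}$ are integral over the principal minors, since both sets of homogeneous polynomials have the same common zeros. The traces of the monodromy are polynomials in the cyclic products. So the representation is rigid.

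Its monodromy around $D$ and around the divisor at infinity has finite order. An irreducible local system with quasi-unipotent local monodromies, rigid among those with the same local monodromies, underlies a polarized complex variation of Hodge structure \cite[Lemma 4.5]{Si}, \cite[Chapter 10]{Mo}.

\emph{Step 3: the roots have the same Hodge type.}
A variation extends across a normal crossing divisor around which its monodromy is trivial \cite[Theorem 9.5]{Gr}. Passing to a local cyclic cover at $u_i$, we see that the root line has a well-defined Hodge type. This type is constant when the points move.

Let $A=(s_1,s_2)$ be a noncommuting pair, and let $u_1,u_2$ collide along a generic disc. Use $(\lambda-u_1)/(u_2-u_1)$ as coordinate. Since $c_A$ has finite order, after a finite base change the variation extends to the limiting thrice-punctured line. There $V_A$ is an irreducible subvariation.

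This rigid local system of rank two is invariant under the involution exchanging the two finite punctures, because the two exponents agree. Its Hodge decomposition is unique up to shift, so it is invariant too. Thus $v_1$ and $v_2$ have the same type. By connectedness all roots do.

\emph{Step 4: unitarity.}
Let $F$ be a proper nonzero step of the Hodge filtration on a generic line. By Griffiths' curvature formula and irreducibility, $F\subset\mathcal E$ has positive parabolic degree. All parabolic weights at $\infty$ lie in $(0,1)$.

If $F$ contains no root line, it has no weights at the $u_i$. Since $\deg F\le-\operatorname{rank}F$, its parabolic degree is negative. Otherwise $F$ contains all root lines, by Step 3. Then $\mathcal E/F$ is a quotient of the trivial bundle spanned by the $\omega_\beta$, so its parabolic degree is positive. Again that of $F$ is negative. Hence there is no such $F$, and the monodromy is unitary.

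\emph{Step 5: recovering $M$.}
The matrix $\omega(\lambda-U)$ is now the basis $P$ of \S\ref{tuples}, and its first column recovers the flat coordinates of $M$. The rational map $M\dashrightarrow\bar X$ is regular, because $\bar X$ is finite over $\mathrm{Sym}^n\C$. It is inverse to $t$. \qed

\medskip
Step 5 applies whenever the monodromy is already known to be unitary.

\section{Proof of Theorem \ref{main}: rank three and pure pairs}\label{small}

By Theorem~\ref{unitary}, it suffices to classify the Stokes forms of balanced polynomial tuples up to Hurwitz moves. We name them by their degrees. Put $\varphi=2\cos(\pi/5)$. Decimals below are rounded values of the displayed formulas.

In rank two, $(u_1-u_2)^2$ is a multiple of $(t^2)^m$. So $w_2=2/m$, the tuple is $I_2(m)$, and its label is $m$. By Theorem~\ref{criterion}~(2), in any rank the coupling of a pair of roots is one of the numbers
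\begin{equation}\label{allowed}
4\cos^2(\pi/m)=0,\ 1,\ 2,\ \varphi^2,\ 3,\ \dots\qquad(m\ge2).
\end{equation}

\subsection{Rank three}
Put $\kappa_{ij}=|\chi_{ij}|^2$ and $\Pi=\chi_{12}\chi_{23}\overline{\chi_{13}}$. If $\varepsilon_2=\varepsilon_3=0$ and $y=e^{\pi i\varepsilon_1}$, then \eqref{gram} gives
\begin{equation}\label{trace}
\sum e^{2\pi i\mu_\alpha}=y^2+2-\kappa_{23}-y(\kappa_{12}+\kappa_{13}-\bar\Pi).
\end{equation}
In the balanced case put $\Omega=-2-2\sum\cos2\pi\mu_\alpha$. Each $\kappa_{ij}-2$ is some $Y_m=2\cos(2\pi/m)$. A Hurwitz move replaces these three numbers $(Y,Y',Z)$ by $(Y'Z+\Omega-Y,Y',Z)$, in some order. If $Z$ is kept fixed, the others run through a periodic sequence
\[
Y^{(j+1)}=ZY^{(j)}+\Omega-Y^{(j-1)} .
\]
We call its terms the \emph{neighbours} of $Z$. They are smaller than $2$, and their mean is $\Omega/(2-Z)$. We distinguish cases by the smallest label in the orbit.

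\emph{Label $2$.} Then $\Pi=0$, and by positivity the other two couplings have sum less than $4$. We obtain $A_3$, $B_3$ or $H_3$.

\emph{Label $3$.} The neighbours of $-1$ have period three. Write them as $a-1\le b-1\le c-1$; their sum is $\Omega$. One move shows that $ab+c$, $ac+b$ and $bc+a$ have the form $1+Y_m<3$. So $(a,b,c)$ is $(0,0,c)$, $(0,1,c)$, $(0,\varphi,\varphi)$, $(1,1,1)$ or $(1,1,\varphi)$. In the second case $Z=c-1=Y_m$ has the neighbours $-1,0,Z,Z^2+Z-1$, so $m\le7$. In the last case $Z=\varphi$ occurs with the neighbours $0,0,\varphi^{-1},\varphi,\varphi^2$, which is impossible.

\emph{Label $4$.} The neighbours of $0$ are $Y,Y',\Omega-Y,\Omega-Y'$, and we may take $Y,Y'\ge\Omega/2$. The condition $YY'+\Omega<2$ leaves $Y=Y'$ and $\Omega\in\{0,\varphi^{-1},2\varphi^{-1}\}$. In the last case $Z=\varphi$ occurs with the neighbours $\varphi^{-1},\varphi^{-1},\varphi,2\varphi$, which is impossible.

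\emph{Label at least $5$.} Equality in \eqref{ineq} says that the mean of $6/m$ is $\sum w_\alpha>1$. So the label $5$ occurs. Let $Z$ be the largest value that occurs. Taking means of neighbours gives $Y_5(2-Y_5)\le\Omega\le Z(2-Z)$. Hence all labels are at most $7$, and $\Omega\le1$. The neighbours of $Y_5$ are the values of a sinusoid at five equally spaced points. If they are not constant and take at most three values, the two gaps between these values have ratio $\varphi$. This fails for $Y_5,Y_6,Y_7$. So they are constant, and $\Omega\le1$ forces them to equal $Y_5$.

The orbits without a label $2$ are therefore the following.
\[
\begin{array}{l|l|l|l}
\text{labels of one member}&\Omega&\text{degrees}&\text{proportions of the labels}\\ \hline
3,3,m&Y_m-2&G(m,m,3)&\\
3,3,4&Y_4-1,\ Y_5-1&G_{24},\ G_{27}&\\
3,3,4&Y_6-1&[8,3,1]&3^3\,4^2\,6^3\\
3,3,4&Y_7-1&[42,14,1]&3^6\,4^4\,7^7\,14^1\\
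3,3,5&2Y_5-1&[15,5,1]&3^3\,5^5\,10^1\\
3,4,4&0&[6,2,1]&3^1\,4^4\,6^1\\
4,4,4&0&[4,1,1]&4^1\\
4,4,4&Y_5&[10,2,1]&4^4\,5^5\,6^1\\
5,5,5&Y_5(2-Y_5)&[10,1,1]&5^1
\end{array}
\]
The last column, needed in \S\ref{existence}, is read off from the recursion. Each row determines $\Pi$ up to complex conjugation, and hence by \eqref{trace} the spectrum up to sign. Equality in \eqref{ineq} reads $\mu_1=\delta$ and fixes the sign. This gives the degrees, and uniqueness, in rank three.

\subsection{Pure pairs}
Let $(A|B)$ be a balanced polynomial tuple cut into two consecutive parts, which need not be connected. We call it \emph{pure} if there are top eigenvectors $z\in V_A$ and $z'\in V_B$ such that $z^\perp\cap V_A$ is orthogonal to $V_B$, and $z'^\perp\cap V_B$ to $V_A$. Roots $v$ of $A$ and $v'$ of $B$ then satisfy
\begin{equation}\label{product}
\kappa(v,v')=\kappa(z,z')f(v)f(v').
\end{equation}
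These couplings are nonzero by Lemma~\ref{split}~(3).

\begin{lemma}\label{schwarz}
Suppose that $(A|B)$ is pure, or that $A,B$ are connected and their top eigenvectors $z,z'$ are not orthogonal and span a plane stable under $c_A,c_B$. Then
\[
\kappa(z,z')=2\cos\pi(\mu_A-\mu_B)+2\cos(\pi/k),\qquad 2k\in\Z,\quad k>1 .
\]
For a pure pair of rank at least three, $k$ is an integer.
\end{lemma}

\begin{proof}
Let the points of $A$ collide at $u$, and those of $B$ at $u'$. The top eigenvector of $c$ lies in the plane of $z,z'$. This is clear for a pure pair, and follows from Lemma~\ref{etale} otherwise. So $p$ takes values in this plane. After a translation, only one flat coordinate is nonzero, of weight $1/k$ say. Since $(u-u')^2$ is a polynomial in it, $2k\in\Z$. Now use \eqref{ranktwo}.

If $k\notin\Z$, then $\exp(2\pi ikW)$ fixes the point and anticommutes with $U$, so $u'=-u\neq0$. Then $U$ and $W$ have no common eigenvector. But a pure pair of rank at least three has one, by Lemma~\ref{split}~(2).
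\end{proof}

We call $k$ the \emph{index} of the pure pair. Its weights are $1$, $1/k$, the numbers
\begin{equation}\label{shift}
w^A_\alpha-\tfrac12(1-\tfrac1k-\mu_A+\mu_B)\qquad(\alpha\ge2),
\end{equation}
and the analogous numbers for $B$. We write $I_2(2)=A_1^2$.

\begin{lemma}\label{indextwo}
Let $(A|A_1)$ be pure of index $2$, where $A$ has rank at least two and its components are in Table~\ref{list}. Then $A=I_2(m)$ with $m\ge2$, and the couplings \eqref{product} equal $1$.
\end{lemma}

\begin{proof}
Here $\kappa(z,z')=2\cos\pi\mu_A>0$, so $\mu_A<1/2$. If $\mu_A=0$, the couplings sum to $2$, and $A=A_1^2$.

Otherwise the components are in the upper part of the table, and their spectra lie in $[-\mu_A,\mu_A]$. For a root of a component, \eqref{fsum} gives $\sum f_\alpha\sin\pi(\mu_\alpha+\mu_A)=\sin\pi\mu_A$. So $2f\cos\pi\mu_A\le1$. All couplings are at least $1$. Hence $z$ lies in one component, and equality holds for every root. The spectrum then consists of $\pm\mu_A$. Since $\mu_A$ is simple and the sum is zero, the rank is two.
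\end{proof}

\begin{lemma}\label{purelist}
Let $(A|A_1)$ be pure of rank $n\ge3$, and assume that Table~\ref{list} is complete in ranks at most $n$. Then $A$ and the couplings \eqref{product} are as follows.
\[
\begin{array}{l|l|l|l}
A&\mu_A&f&\text{couplings}\\ \hline
I_2(m),\ m\ge3&\frac12-\frac1m&1/(2\sin\frac\pi m)&1;\quad 2\ (m=3,4,6);\\
&&&\varphi^2\ (m=5,6,10);\quad 4\cos^2\frac\pi7\ (m=14)\\
{[2,1,1]}&1/3&1/2&1\\
{[4,1,1]}&1/2&1&1\\
{[10,1,1]}&3/5&\varphi^2&1\\
{[3,1,1,1]}&1/2&1/\sqrt3&1\\
A_3&1/4&1/\sqrt8\text{ and }1/\sqrt2&1\text{ and }2\\
A_1^2&0&&(1,1);\quad(1,2);\quad(1,\varphi^2)\\
A_1^3&0&&(1,1,1)
\end{array}
\]
\end{lemma}

\begin{proof}
We may assume $k\ge3$. The shift in \eqref{shift} is $\bar w-1/k>0$, where $\bar w$ is the mean weight of the pair. So the weights of $A$ arise from an entry of Table~\ref{list} by deleting a weight $1/k$ and adding $\bar w-1/k$ to the remaining weights other than $w_1$. We go through the table.

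For $n=3$ we get $A=I_2(m)$, with $(m,k)$ one of $(2,3)$, $(2,5)$, $(3,6)$, $(4,4)$, $(6,3)$, $(5,10)$, $(6,5)$, $(10,3)$, $(14,3)$.

For a natural structure with $n\ge4$, the shifted $w_2$ exceeds $1-1/n$, which bounds $w_2$ in rank $n-1$. So $A$ is disconnected and $w_2+\bar w-1=1/k$. This happens only for $D_4$, giving $A_1^3$, and for $E_7$. The latter would give $\mu_A=2/9$, a value that does not occur.

For the exceptional entries with $n\ge4$, the shifted weights belong to an entry, or to a union of entries with equal $\mu_1$, in six cases:
\[
\begin{array}{c|cccccc}
\text{pair}&[3,1,1,1]&[4,2,1,1]&[6,3,2,1]&[6,2,1,1]&[15,5,1,1]&[6,1,1,1,1]\\
k&3&4&3&3&3&6\\
A&[2,1,1]&A_3&B_3&[4,1,1]&[10,1,1]&[3,1,1,1]
\end{array}
\]
The values of $f$ follow from \eqref{fsum}. For $A_3$ and $B_3$ one also uses that the eigenvector with $\mu=0$ is the combination of the end roots orthogonal to the middle root. In $B_3$ an end root has $f=1/3$. Its coupling would be $2/3$, so $B_3$ does not occur.
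\end{proof}

\begin{lemma}\label{pairs}
Let $(A|B)$ be pure of rank $n$, with $A,B$ connected of rank at least two. Assume that Table~\ref{list} is complete in smaller ranks. Then its degrees are $[3,1,1,1]$ or $[6,1,1,1,1]$ and its index is $3$ or $6$, or its index is $2$ and it is one of
\begin{gather*}
(I_2(4)|I_2(4))=[4,2,1,1],\quad (I_2(6)|A_2)=[6,3,2,1],\quad (I_2(6)|I_2(6))=[12,6,1,1],\\
([2,1,1]\,|\,I_2(6))=[12,6,3,3,1],\quad([4,1,1]\,|\,I_2(4))=[8,4,1,1,1].
\end{gather*}
\end{lemma}

\begin{proof}
Lemma~\ref{purelist} applies to $A$ with one root of $B$, and conversely. So $\kappa(v,v')$ must appear in the rows of both $A$ and $B$, and
\[
2\cos(\pi/k)=\frac{\kappa(v,v')}{f(v)f(v')}-2\cos\pi(\mu_A-\mu_B).
\]
For $I_2(m)$ and $I_2(m')$ with coupling $1$, this says $1/m+1/m'+1/k=1$. For $I_2(m)$ with $m>6$ and a partner of higher rank, the right side is negative. Finitely many pairs remain.

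Evaluating them, the values in $[0,2)$ not of the form $2\cos(\pi/k)$ are $0.246$, $0.268$, $0.362$, $0.418$, $0.618$, $0.732$, $0.897$, $1.035$ and $1.089$. The other values in $[0,2)$ give the pairs in the statement, and the following six, written with their indices:
\begin{gather*}
(A_2|I_2(6);6),\quad(I_2(5)|I_2(5);5),\quad(I_2(5)|I_2(10);2),\\
([3,1,1,1]\,|\,I_2(6);2),\quad([3,1,1,1]\,|\,[2,1,1];6),\quad([3,1,1,1]\,|\,[3,1,1,1];3).
\end{gather*}
By \eqref{shift}, each of these six would have a weight equal to zero.
\end{proof}

\section{Proof of Theorem \ref{main}: the induction step}\label{induction}

Consider a balanced polynomial tuple of rank $n\ge4$. Assume completeness of the table and uniqueness in smaller ranks.

\subsection{A symmetric point}
Write $w_2=l/k$ in lowest terms. The transformation $\zeta=\exp(2\pi iW/w_2)$ of $M$ multiplies the $u_i$ by a primitive $l$-th root of unity. Choose a fixed point $x\ne0$ of $\zeta$ at which the eigenvalue $0$ of $U$ has the largest possible multiplicity. Let $B$ be the cluster at $0$. It may be empty, but not when $l=1$.

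\begin{lemma}\label{point}
The nonzero eigenvalues of $U(x)$ are the vertices of one regular $l$-gon, and their clusters are copies of one subtuple $A$. The local system at $x$ is an orthogonal sum of the following pieces.
\begin{enumerate}
\item A summand $V^0$ spanned by one top eigenvector from each cluster. Its weights are $1$ and $a/k$ for $1\le a\le l$. If $B$ is empty, the value $a\equiv k\pmod l$ is omitted.
\item Lines contained in $V_B$.
\item Summands spanned by one eigenvector from each vertex cluster. Their weights are $(a+j)/k$ for $0\le j<l$, with $0<a<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cone of fixed points at which $0$ has the same multiplicity as at $x$. By the local product decomposition, its tangent space at $x$ is the $\zeta$-fixed part of $\operatorname{im}U$. If this had dimension at least two, the next coefficient of the characteristic polynomial would vanish at a nonzero point of the cone. This contradicts the choice of $x$. So the fixed part is spanned by $E$, and there is only one polygon.

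Let $W_0$ act on each eigenspace of $\zeta$ by the number in $(0,w_2]$ congruent to its weights modulo $w_2$. Then $W-W_0$ has image $\C e$. So $T^0=\C[U]e$ is stable under $W$. It contains one vector from each eigenspace of $U$ and has the weights in (1).

On $T_xM/T^0$ we have $W=W_0$. The operator $U$ is semisimple and permutes the eigenspaces of $\zeta$ cyclically. So the quotient splits into lines killed by $U$ and cyclic pieces of dimension $l$. No cyclic piece contains a fixed vector, so $a\ne1$. Now apply Lemma~\ref{split}~(2).

The section $p$ takes values in the summand $V^0$ corresponding to $T^0$. By Lemma~\ref{etale}, $V^0$ contains a top eigenvector of each cluster, with a nonzero part in each connected component.
\end{proof}

If $B$ is not empty, $(B|A)$ is therefore pure, and we put $\varepsilon=\mu_B-\mu_A$. Define
\[
\tau=\frac{\lfloor k/l\rfloor}{k}\quad(B\text{ empty}),\qquad \tau=\frac{1-\varepsilon}{l+1}-\frac1{2k}\quad(B\text{ not empty}).
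\]
Take the trace of $W$ on each summand and use Lemma~\ref{split}~(1). In the second case this gives $l\tau=\mu_1-\mu_B\ge0$, so the lines in (2) have weights $w^B_\alpha-l\tau$. The pieces in (3) have $a=1+k\tau-k(1-w^A_\alpha)$. Hence
\begin{equation}\label{window}
\tau<1-w^A_\alpha<\tau+1/k\qquad(\alpha\ge2).
\end{equation}
In particular $A$ is connected.

\emph{The data $(l,k,A,B)$ determine the tuple}, provided the top eigenvector is specified when $B$ is disconnected. Indeed, they determine $U$ and $W$ on each summand up to scaling the polygon; on $T^0$, the rank one term $W-W_0$ is fixed by $\mu_A$ and $\mu_B$. It remains to place $B$, and $A$ at one vertex, with the given products $c_B$ and $c_A$. The symmetry supplies the other vertices. Two placements differ by unitary maps commuting with $c_B$ and $c_A$. Up to scalars, these are induced by automorphisms of the pieces (2) and (3).

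It now suffices to list the possible data. Each entry of Table~\ref{list} will appear once.

\subsection{The case $l=1$}
Here the tuple is the pure pair $(B|A)$, of index $k$. Since $w_2=1/k$, \eqref{shift} shows that $B$ is connected. By the choice of $x$, its rank is at least that of $A$. If $w_2=w_n$, then $\zeta=1$, so $A$ has rank one. Thus, when $A$ has rank at least two, we obtain the five pairs of index $2$ in Lemma~\ref{pairs}.

Let $A=A_1$. Then $k\ge3$ by Lemma~\ref{indextwo}. The weights \eqref{shift} lie in $(0,1/k]$, so
\[
2w^B_2+\mu_B\le1+1/k,\qquad 2w^B_{n-1}+\mu_B>1-1/k .
\]
For $B=G_{24}$, $G_{27}$ or $[8,3,1]$ this forces $k=3$. The resulting degrees $[42,14,13,7]$, $[30,10,9,3]$ and $[24,8,7,1]$ violate Lemma~\ref{split}~(4).

Every other $B$ satisfying the inequalities is itself a pure pair $(B'|A_1)$. Its last root involves only two eigenvectors, so \eqref{fsum} gives its $f$. Its coupling with $A$ is $f\cdot(2\cos\pi\mu_B+2\cos\frac\pi k)$, and must be a nonzero number from \eqref{allowed}.
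\[
\begin{array}{l|l|l|l}
B&f&\text{range of }k&\text{outcome}\\ \hline
{[2,1,1]}&1/2&3&[3,1,1,1]\\
{[4,1,1]}&1&\ge3&k=3:\ [6,2,1,1]\\
{[10,1,1]}&\varphi^2&3,4&k=3:\ [15,5,1,1]\\
{[3,1,1,1]}&1/\sqrt3&3,\dots,6&k=6:\ [6,1,1,1,1]\\
{[10,2,1]}&1.138&3,4&\text{couplings }0.665,\ 1.136\\
{[6,2,1]}&1/\sqrt3&3,4,5&\text{coupling}<1\\
{[6,2,1,1]},\ [15,5,1,1]&0.299,\ 0.121&3\text{ or }4&\text{coupling}<1\\
{[6,1,1,1,1]}&1&\ge3&\text{coupling}<1
\end{array}
\]

\subsection{Couplings for $l\ge2$}
Let $ll^*\equiv1\pmod k$ with $0<l^*<k$. Put
\[
\xi=e^{-2\pi il^*/k},\qquad \rho=\frac{\sin((l^*+1)\pi/k)}{\sin(l^*\pi/k)},\qquad\vartheta=2\pi\tau+\frac\pi k .
\]
Then $\sum_{a=0}^l\xi^a=e^{-\pi i/k}\rho$. If $k=l+1$, then $\rho=0$. Otherwise $1/2<\rho<3/2$, and $\rho=1$ exactly when $k=l+2$.

Rotation of $\lambda$ by $2\pi/l$ acts on $V^0$. Continuation outside and inside the polygon gives two unitary operators $g_\infty$ and $g_0$. They differ by the reflection in the top eigenvector $z$ of one vertex. Divide both by $e^{2\pi ir/l}$. The exponents at $\infty$ show that $g_\infty$ has the eigenvalue $\xi^a$ for each weight $a/k$ of $V^0$. The exponents at $0$ show that the eigenvalues of $g_0$ are $l$ numbers forming a regular polygon, together with $e^{2\pi i\tau}$ if $B$ is not empty. For some constant $\eta'$ of modulus one,
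\begin{equation}\label{levelt}
\frac{\det(y-g_\infty)}{\det(y-g_0)}=1+\eta'\ip{g_0(y-g_0)^{-1}z}{z}.
\end{equation}
The coefficient of $y^{-1}$ gives the coupling of adjacent vertices. The residue at $e^{2\pi i\tau}$ gives the coupling with the top eigenvector $z_B$ of the centre:
\begin{equation}\label{kappas}
\kappa:=\kappa(z,g_0z)=|\rho-e^{i\vartheta}|^2,\qquad \kappa_0:=\kappa(z_B,z)=\prod_{a=0}^l|e^{2\pi i\tau}-\xi^a| .
\end{equation}

Also $g_\infty z=g_0z+(\operatorname{tr}g_\infty-\operatorname{tr}g_0)z$, so $\kappa(z_B,g_\infty z)=\rho^2\kappa_0$. The vector $g_\infty z$ belongs to the next vertex, reached along a path outside the polygon. So if $\rho\ne0$ and $B$ is not empty, \emph{there are pure pairs $(B|A)$ with both couplings $\kappa_0$ and $\rho^2\kappa_0$}.

By Lemma~\ref{schwarz}, $\kappa$ is one of the numbers \eqref{allowed}. If $\rho\kappa\ne0$, then $\kappa\ge1$, that is, $\rho\ge2\cos\vartheta$. Moreover all Galois conjugates of $\kappa$ are less than $4$, and $\rho$ has a conjugate of modulus
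\[
\rho'=\sin((l+1)\pi/k)/\sin(\pi/k).
\]
Hence $\rho'<3$. For $l\ge3$ this means
\begin{equation}\label{bound}
k\le l+4\qquad\text{or}\qquad(l,k)=(3,8),\ (4,9).
\end{equation}

\subsection{All clusters have rank one}
Here $l\ge3$ and $0<\vartheta<\pi$, so $\kappa\ne0$. If $k=l+1$, we get $A_n$ or $B_n$. Otherwise \eqref{bound} and $\rho\ge2\cos\vartheta$ leave at most the following.
{\small\[
\begin{array}{c|cccccccccc}
l,k&3,5&3,7&3,8&4,7&4,9&5,7&5,8&5,9&7,9&7,10\\ \hline
\rho&1&.555&1.082&1.247&.532&1&.765&1.347&1&1.176\\
\kappa,\ B\text{ empty}&\varphi^2&2&3&2&1.468&1.555&1&1.468&1&1\\
\kappa,\ B=A_1&2&1.308&2.172&1.784&.954&1&.820&1.468&.586&.719
\end{array}
\]}
For $(7,10)$ with $B$ empty, the coefficient of $y^{-2}$ in \eqref{levelt} gives $\kappa(z,g_0^2z)=\varphi^{-2}$, which is not allowed. For $n\ge4$ we obtain $[7,4,2,1]$, $[8,5,4,2,1]$ and $E_7$ with $B$ empty, and $G_{29}$ and $G_{34}$ with $B=A_1$.

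\subsection{$B$ is empty and $A$ has rank at least two}
By \eqref{window}, all weights of $A$ exceed $1/3$. So $A$ is $A_2$, $A_3$, $A_4$, $I_2(4)$, $I_2(5)$, $G(3,3,3)$ or $G(4,4,3)$. The same condition excludes $A_3$ and $A_4$.

For $A_2$ it gives $(l,k)=(4,5)$, which is $E_8$, or $l=3$. In the latter case $k\in\{4,5,7,8\}$ by \eqref{bound}. The value $k=4$ gives $E_6$. The others give $[15,9,7,4,3,1]$, $[21,9,8,6,5,2]$ and $[24,9,7,4,3,1]$, which violate Lemma~\ref{split}~(4).

For the four remaining $A$, \eqref{window} gives $l=2$. With $k=3$ we obtain $F_4$, $H_4$, $[6,4,3,3,1,1]$ and $[24,16,12,9,4,1]$.

For $k\ge5$ only $I_2(4)$ and $G(3,3,3)$ satisfy \eqref{window}. Put $\gamma=\cos(\pi/k)$. By \eqref{ranktwo}, the two vertices have coupling $4\gamma^2$ in $V^0$ and $2-2\gamma$ in the other summands. Let $v$ be a root of $A$ and $v'$ its copy at the other vertex.

For $G(3,3,3)$, the couplings of $v'$ with $v$ and $c_Av$ have mean $\gamma^2+\frac32(1-\gamma)$. This lies in $(0.9,1)$, contrary to \eqref{allowed}. For $I_2(4)$, the couplings of $v'$ with the four roots are
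\[
2\gamma^2+1-\gamma+2\gamma\sqrt{2-2\gamma}\,\cos(\phi+j\pi/2)\qquad(0\le j<4)
\]
for some $\phi$. They lie in $(0,2.6)$ and are not all equal, so they must be $1,1,2,2$. The mean then gives $k=5$. But the amplitude is then $1$ instead of $1/\sqrt2$. So $k\ge5$ is impossible.

\subsection{$B$ is not empty and some cluster has rank at least two}
The pure pair $(B|A)$ has integral index, so $\kappa_0\ge2\cos\pi\varepsilon$, with equality for index $2$. Lemma~\ref{purelist} applies to each cluster of rank at least two. By \eqref{window}, $1-w^A_\alpha<(1+\mu_A)/3+1/6$. So $A$ is $A_1$, $A_2$, $I_2(4)$, $A_3$ or $[2,1,1]$, and $\varepsilon\ge-1/3$.

\emph{Suppose $k=l+1$.} Then \eqref{kappas} gives $\kappa_0=|e^{2\pi ik\tau}-1|=2\cos\pi\varepsilon$, so the index is $2$. If $A=A_1$, Lemma~\ref{indextwo} gives $B=I_2(m)$ with $m\ge2$, and we obtain $G(m,m,n)$.

Let $A$ have rank at least two. Then $B\ne A_1^2,A_1^3$, since each root of $B$ alone would already have coupling at least $\kappa_0$ with $z$. So $(B|A)$ appears in Lemma~\ref{indextwo} or Lemma~\ref{pairs}. Condition \eqref{window} reads $\frac12<k(1-w^A_\alpha)+\varepsilon<\frac32$ and leaves four cases:
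\[
\begin{array}{c|cccc}
B,A,k&A_1,A_2,3&A_1,A_2,4&A_1,I_2(4),3&I_2(6),A_2,3\\ \hline
\text{degrees}&G_{33}&[12,9,7,6,4,3,1]&[12,8,5,4,1]&[9,6,4,3,1,1]
\end{array}
\]

\emph{Suppose $k=l+2$.} Then $\rho=1$, so $\vartheta=\pi-2\pi/m$ for some $m\ge3$. Thus $(l+1)(\frac12-\frac1m)=1-\varepsilon$ with $l$ odd. If $A\ne A_1$, then \eqref{window} forces $A=A_2$ and $m\ge4$. So $\varepsilon\ge-1/6$, and $(l,m,\varepsilon)$ is $(3,3,\frac13)$, $(3,4,0)$ or $(5,3,0)$.

In each case $\kappa_0=|\cos(k\vartheta/2)|/\cos(\vartheta/2)=1$. This excludes $\varepsilon=0$. For $\varepsilon=1/3$ the index is $2$ and $A=A_1$. So $B=I_2(6)$, and we obtain $[15,9,6,3,2]$.

\emph{Suppose $k\ge l+3$.} Then $\rho^2\ne1$ is a ratio of two alternative couplings in a row of Lemma~\ref{purelist}. So each cluster of rank at least two is some $I_2(m)$ with $m\ge3$, and $\rho$ is one of $\sqrt2^{\,\pm1}$, $(\varphi/\sqrt2)^{\pm1}$, $1/\varphi$, $1/(2\cos\frac\pi7)$. On the other hand, $\rho'$ is $2\cos(\pi/k)$, or $1+2\cos(2\pi/k)$, or greater than $2.6$. Comparing conjugates leaves two cases.

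In the first, $(l,k)=(3,7)$, $B=I_2(14)$ and $A=A_1$. Then $\kappa=0.616$, which is not allowed. In the second, $(l,k)=(2,5)$, $A=A_1$ and $B=I_2(m)$ with $m=5,6,10$. Then $\kappa=1.253,\ 1.167,\ 1$ respectively. For $m=10$ the weight $w_2^B-l\tau$ is zero. So neither case occurs.

This proves completeness and uniqueness in Theorem~\ref{main}.

\section{Proof of Theorem \ref{main}: existence}\label{existence}

The natural structures exist by \cite{KMS1}. We construct the other $24$.

\subsection{Two criteria}

\begin{lemma}\label{three}
Consider a connected tuple of rank three with rational weights and finite labels, whose orbit is finite up to conjugation. If equality holds in \eqref{ineq}, it is polynomial.
\end{lemma}

\begin{proof}
We must show that the tuple is finite. Its orbit up to conjugation defines a finite covering of the modular orbifold. Fill in each cusp by a cone point, so that the uniformizing disc has ramification index equal to the label $m$. The Euler characteristic per sheet is the mean of $1/m-1/6$, which is $(w_2+w_3)/6>0$. So this orbifold has finite fundamental group. The quotient of $X$ by affine transformations extends to a covering of it. Finally, the full twist acts by conjugation by $c$, which has finite order modulo scalars.
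\end{proof}

\begin{lemma}\label{blocks}
Cut a connected balanced tuple into $b\ge3$ consecutive polynomial blocks. Suppose that their top eigenvectors span a subspace $V^0$ which is stable under the products of the blocks and contains the top eigenvector of $c$. Suppose that the tuple induced on $V^0$ is polynomial. Suppose also that, whenever the blocks are braided and some but not all of them collide, each connected component of each cluster is polynomial with top eigenvector in $V^0$. Then the tuple is polynomial.
\end{lemma}

\begin{proof}
Complete $X$ at the collisions whose components are polynomial. Let $Z$ be the locus where each block is collapsed, including the further collisions in the statement. On $Z$ the section $p$ is that of the tuple on $V^0$. So $t$ maps $Z$ onto $\C^b\setminus\C e$ as a possibly branched covering.

Apply Lemma~\ref{etale} first to $V^0$ and then to $V$. It shows that $t$ is \'etale along $Z$. Since $\C^b\setminus\C e$ is simply connected, $Z$ maps isomorphically onto it.

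Expand $g^\alpha$ in the remaining flat coordinates. The coefficients are homogeneous holomorphic functions on $\C^b\setminus\C e$. By Hartogs' theorem they are polynomials, and they vanish when their weight is negative. So $g^\alpha$ is a polynomial, and Step 5 of \S\ref{unitarity} applies.
\end{proof}

\subsection{Direct applications of Theorem \ref{criterion}}
For the seven exceptional triples in \S\ref{small}, the listed proportions give $\delta=\mu_1$. By \eqref{gram} their Gram matrices are positive for $\theta\in(\mu_1,1+\mu_3)$. So they are polynomial by Lemma~\ref{three}.

If the $\chi_{ij}$ of a balanced tuple are integers of an imaginary quadratic field, the tuple is finite: all roots in its orbit are lattice vectors of one length.

Take $\chi_{ij}=e^{\pi i/3}$ for all $i<j$, with $n=4$ or $5$. At $\theta=5/6$ all entries of the Gram matrix are $1$. So Hurwitz moves preserve $\chi$ up to phases, and all labels are $3$. Also $\mu_2=\dots=\mu_n=-1/6$, and the leading minors are positive for $(n-1)/6<\theta<5/6$. Both sides of \eqref{ineq} equal $n(n-1)/6$. This gives $[3,1,1,1]$ and $[6,1,1,1,1]$.

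Next consider the factorizations into four reflections of an element of $G_{24}=\{\pm1\}\times PSL_2(7)$ with eigenvalues $e^{-2\pi ij/7}$, $j=1,2,4$. The Gram matrix of the four roots has rank three and entries in $\Z[\frac{1+\sqrt{-7}}2]$. It defines a connected Stokes form at $\theta=1/2$. This form has spectrum $\frac12,\frac1{14},-\frac3{14},-\frac5{14}$ and becomes positive for slightly larger $\theta$. By Frobenius' character formula for $PSL_2(7)$, the numbers of factorizations with first label $2$, $3$, $4$ are $196$, $441$, $392$. So the mean of $\delta$ over all orbits is $1/3$. By \eqref{ineq} each orbit has $\delta\ge1/3$, so equality holds for each. This gives $[7,4,2,1]$.

\subsection{One block and two roots}
Let $A$ be polynomial, with top eigenvector $z$. Put $\varepsilon=\mu_A$ and $y=e^{\pi i\varepsilon}$. Append two roots orthogonal to $z^\perp\cap V_A$. Then $V^0$ carries a tuple of rank three with $\varepsilon_1=\varepsilon$. On the data $(\kappa_{12},\kappa_{13},\Pi)$, the braids keeping $z$ first act through
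\[
(\kappa_{13},\ \kappa_{12}+\kappa_{23}\kappa_{13}-2\operatorname{Re}\Pi,\ \kappa_{23}\kappa_{13}-\bar\Pi)\quad\text{and}\quad(\kappa_{13},\ \kappa_{12},\ y\kappa_{12}\kappa_{13}-y^2\bar\Pi).
\]

Let $A=I_2(m)$ with $m=4,5$. Put $a=y+\bar y$ and $a'=4a\cos^2(\pi/m)$. One orbit consists of
\[
(a,a,ay^2),\qquad(a,a',a(1-\bar y^2)),\qquad(a',a,a(1-\bar y^2)),
\]
all with $\kappa_{23}=1$. By \eqref{trace} the weights are $1,\frac13,\frac2m-\frac13$. Both sides of \eqref{ineq} equal $2-2/m$. The clusters that arise are $A_2$, $G(m,m,3)$, and $[4,1,1]$ or $[10,1,1]$. Lemmas~\ref{three} and~\ref{blocks} give $[6,2,1,1]$ and $[15,5,1,1]$.

Let $A$ be $I_2(6)$, $[2,1,1]$ or $[4,1,1]$, and put $a=1+y+\bar y$. One orbit consists of $(a,0,0)$, $(0,a,0)$ and $(a,a,a)$ with $\kappa_{23}=1$, and $(a,a,a(1+y))$ with $\kappa_{23}=4\cos^2(\pi\varepsilon/2)$. The weights are $1,\frac12,\frac\varepsilon4$, and both sides of \eqref{ineq} equal $\frac32-\frac\varepsilon4$. The new connected clusters are $A_2$, $I_2(2/\varepsilon)$, and the pure pair $(A|A_1)$ of index $3$. The last is $[6,2,1]$, $[3,1,1,1]$ or $[6,2,1,1]$. We obtain $[12,6,1,1]$, $[12,6,3,3,1]$ and $[8,4,1,1,1]$.

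Write the last two as the pure pairs of Lemma~\ref{pairs}, and delete a root of the first block. The subtuples obtained are $[6,3,2,1]$ and $[4,2,1,1]$.

\subsection{Tensor products}
Stokes forms can be tensored, with the lexicographic order on roots, and spectra then add. The products $A_2\otimes A_2$, $A_3\otimes A_2$ and $I_2(4)\otimes A_2$ are $D_4$, $E_6$ and $F_4$. This is the classical Thom--Sebastiani description of these singularities \cite{AGV}.

In $G(m,m,3)\otimes A_2$ with $m=3,4$, take the three copies of $A_2$ as blocks. The tuple on $V^0$ is that of $G(m,m,3)$, with $\theta$ shifted. Two blocks collide to $D_4$ or $F_4$. Lemma~\ref{blocks} gives $[6,4,3,3,1,1]$ and $[24,16,12,9,4,1]$.

Deleting the last root $v$ of a balanced tuple multiplies \eqref{gram} by
\[
\sum_\alpha \frac{f_\alpha(v)}{2\sin\pi(\theta-\mu_\alpha)},
\]
because the dual basis vector is $\eta(1-c)^{-1}v$. The spectrum of $G(4,4,3)$ is $\frac38,-\frac18,-\frac14$. When its first two roots have label $3$, the $f_\alpha$ of the third are proportional to $(\cos\frac\pi8,\sin\frac\pi8,1)$. For label $4$ they are $(\sin\frac\pi8,\cos\frac\pi8,0)$. The $f_\alpha$ multiply under tensor products. So deleting the last root of $G(4,4,3)\otimes A_2$ gives the spectra $(4,1,0,-2,-3)/8$ and $(6,2,-1,-2,-5)/12$. These connected subtuples are $[8,5,4,2,1]$ and $[12,8,5,4,1]$.

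\subsection{Chains}
Write $I_2(m)$ with $\chi_{12}=1+e^{2\pi i/m}$. Let $B$ be $A_1$ or $I_2(6)$, and follow it by $A_l\otimes A_2$. Let each root of $B$ have $\chi=1$ with both roots of the first copy of $A_2$, and $\chi=0$ with the others. For $l=1$ we get the pure pairs $[2,1,1]$ and $[6,3,2,1]$.

In general the tuple on $V^0$ is a chain with couplings $\sqrt3,1,\dots,1$. By \eqref{gram} its weights are $j/(l+1)$, and it satisfies the braid relations of type $B_{l+1}$. It therefore defines a local system on the discriminant complement of that Coxeter group. This gives a finite surjective homogeneous map from the orbit space to $\bar X$. Composed with $t$, it is a dominant map between affine spaces with the same weights, and hence an isomorphism. So the tuple on $V^0$ is polynomial.

The second eigenvectors of the copies of $A_2$ span another representation of the same braid group. Hence, after braiding, each connected cluster agrees with a subchain on both summands. Only the relative phase $\phi$ of the two couplings between adjacent copies of $A_2$ is undetermined.

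The couplings of their roots are $\frac23(1+\cos(\phi+2\pi j/3))$. These are integers, because all $\chi_{ij}$ lie in $\Z[e^{\pi i/3}]$. This fixes $\phi$ modulo $2\pi/3$, and a change by $2\pi/3$ is effected by Hurwitz moves within a block. So each connected cluster is a shorter chain or $A_j\otimes A_2$ with $j\le l$.

Apply Lemma~\ref{blocks} successively to $(B,l)=(A_1,2)$, $(A_1,3)$ and $(I_2(6),2)$. We obtain $G_{33}$, $[12,9,7,6,4,3,1]$ and $[9,6,4,3,1,1]$.

Finally, delete the last root of $[9,6,4,3,1,1]$. The resulting connected subtuple contains $[6,3,2,1]$. So it has $\mu_5=-1/3$ and $1/2\le\mu_1\le5/9$. The only such entry of Table~\ref{list} is $[15,9,6,3,2]$. All $24$ structures are now constructed, and Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{99}
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of differentiable maps II}, Birkh\"auser, 1988.
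\bibitem{AL1} A. Arsie, P. Lorenzoni, \emph{Complex reflection groups, logarithmic connections and bi-flat F-manifolds}, Lett. Math. Phys. 107 (2017).
\bibitem{AL2} A. Arsie, P. Lorenzoni, \emph{Superpotentials for F-manifolds and bi-flat F-structures on the orbit spaces of reflection groups}, arXiv:2611.29736.
\bibitem{Be} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).
\bibitem{Bo} P. Boalch, \emph{From Klein to Painlev\'e via Fourier, Laplace and Jimbo}, Proc. London Math. Soc. 90 (2005).
\bibitem{CV} S. Cecotti, C. Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. 158 (1993).
\bibitem{DPP} M. Deraux, J. R. Parker, J. Paupert, \emph{New non-arithmetic complex hyperbolic lattices II}, arXiv:1611.00330.
\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, 1996.
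\bibitem{DM} B. Dubrovin, M. Mazzocco, \emph{Monodromy of certain Painlev\'e VI transcendents and reflection groups}, Invent. Math. 141 (2000).
\bibitem{Gr} P. Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES 38 (1970).
\bibitem{He} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Univ. Press, 2002.
\bibitem{KMS1} M. Kato, T. Mano, J. Sekiguchi, \emph{Flat structure on the space of isomonodromic deformations}, SIGMA 16 (2020), 110.
\bibitem{KMS2} M. Kato, T. Mano, J. Sekiguchi, \emph{Flat structure and potential vector fields related with algebraic solutions to Painlev\'e VI equation}, Opuscula Math. 38 (2018).
\bibitem{KM} Y. Konishi, S. Minabe, \emph{Almost duality for Saito structure and complex reflection groups II: the case of Coxeter and Shephard groups}, Pure Appl. Math. Q. 16 (2020).
\bibitem{KMSh} Y. Konishi, S. Minabe, Y. Shiraishi, \emph{Almost duality for Saito structure and complex reflection groups}, J. Integrable Syst. 3 (2018).
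\bibitem{LLL} Y. H. J. Lam, A. Landesman, D. Litt, \emph{Finite braid group orbits on $SL_2$-character varieties}, arXiv:2308.01376.
\bibitem{LT} O. Lisovyy, Y. Tykhyy, \emph{Algebraic solutions of the sixth Painlev\'e equation}, J. Geom. Phys. 85 (2014).
\bibitem{Mo} T. Mochizuki, \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque 309 (2006).
\bibitem{Sab} C. Sabbah, \emph{Isomonodromic deformations and Frobenius manifolds}, Springer, 2007.
\bibitem{Sai} K. Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. RIMS 29 (1993).
\bibitem{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).
\bibitem{St} \emph{The Stacks Project}, https://stacks.math.columbia.edu.
\end{thebibliography}
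\end{document}
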